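\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}{\noindent{\bf Proof:~~}}{\hfill$\Box$\medskip}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gap}{\mathrm{gap}}

\begin{document}
\title{An Optimal Approximation for Maximum Coverage\\ with Uniform Size Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximization of a coverage function subject to a cardinality constraint when only complete solutions can be evaluated. The goal is to choose $k$ out of $n$ items, and the only access to the function is by \emph{uniform size queries}, which are value queries to sets of exactly $k$ items.

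Feige and Tennenholtz [Algorithmica'17] introduced this model. They showed that for monotone submodular functions the restriction lowers the best approximation ratio from $1-\frac 1e$ to $\frac 12$. For coverage functions they obtained a ratio strictly better than $\frac 12$, which left open whether the restriction costs anything for this class.

We show that it does not. For every constant $\epsilon>0$ we give a randomized polynomial time algorithm that makes only uniform size queries and finds a $(1-\frac 1e-\epsilon)$-approximation for any coverage function. The constant $1-\frac 1e$ is optimal unless $NP\subseteq BPP$. The running time does not depend on the size of the covered universe.
\end{abstract}

\section{Introduction}

This paper is about optimizing a set function that can be evaluated only on sets of one given size. Consider a firm that has a set $N$ of $n$ items and must offer a menu of exactly $k$ of them. Every client likes some of the items, and is served if the menu contains at least one of these. The fraction $f(S)$ of clients that a menu $S$ serves is a \emph{coverage function}. The firm does not know what its clients like. It can try out a menu and observe its value, but every menu that it tries must also have exactly $k$ items.

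If sets of all sizes can be queried, the greedy algorithm gives a $(1-\frac 1e)$-approximation for every monotone submodular function \cite{NWF78}. Feige \cite{F98} showed that any better constant is NP-hard to achieve, even for an explicitly given coverage function. However, the greedy algorithm starts by evaluating singletons. The continuous greedy algorithm \cite{CCPV11} and non-oblivious local search \cite{FW14} achieve the same ratio, and they too evaluate sets that are much smaller than $k$.

Feige and Tennenholtz \cite{FT17} asked what can be done with \emph{uniform size queries}: given $S$ with $|S|=k$, what is $f(S)$? They proved that for monotone submodular functions polynomially many such queries give a ratio of $\frac 12$, and that any larger constant requires a number of queries that is exponential in $k$. Thus, in general, the small sets are necessary. They also proved that coverage functions escape this lower bound, by giving an algorithm for them with a ratio strictly better than $\frac 12$. To the best of our knowledge, the gap between their guarantee and $1-\frac 1e$ has remained open.

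Other results on restricted access to coverage functions do not settle the question. Chakrabarty and Huang \cite{CH12} reconstruct a coverage function from value queries, but their queries are not of uniform size and their number grows with the universe. Balkanski, Rubinstein and Singer \cite{BRS17} show that no constant ratio is possible for coverage functions if the algorithm receives random samples instead of choosing its queries.

We close the gap. Let $\OPT=\max_{|S|=k}f(S)$.

\begin{theorem}\label{thm-main}
For every constant $\epsilon>0$ there is a randomized algorithm that runs in $poly(n)$ time, accesses a coverage function $f$ only by uniform size queries, and with probability at least $1-\frac 1n$ returns a set $S$ of $k$ items with $f(S)\geq (1-\frac 1e-\epsilon)\cdot\OPT$.
\end{theorem}

Uniform size queries are easy to answer for an explicit instance. Hence, by \cite{F98}, no polynomial time algorithm achieves a constant larger than $1-\frac 1e$ unless $NP\subseteq BPP$. Our running time is $poly(n,\frac 1\epsilon)$ when $k$ is above a threshold of order $\epsilon^{-7}$. Below the threshold we use exhaustive search. The same algorithm works, with an additive error, when a query reveals only whether one random client is served (Corollary \ref{cor-noisy}).

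\subsection*{An Overview of our Algorithm}

We use an idea of Dughmi, Roughgarden and Yan \cite{DRY11}. If each item $i$ is chosen independently with probability $z_i=1-e^{-x_i}$, then the expected coverage $F(x)$ is a concave function of $x$. If $o$ is the indicator vector of an optimal solution, then $F(o)\geq (1-\frac 1e)\OPT$. With unrestricted queries we could simply maximize $F$ subject to $\sum_i x_i\leq k$.

The trouble is that the random set has expected size $Z(x)=\sum_i(1-e^{-x_i})$, which may be far below $k$. For example, $Z(o)=(1-\frac 1e)k$. We can observe $F$ only on the surface $Z(x)=k$, which is not a convex set. In particular, we cannot observe the derivative of $F$ in the direction that leaves the surface.

We put a price $\lambda$ on $\sum_i x_i$ and run local search for $\Psi_\lambda(x)=F(x)-\lambda\sum_i x_i$ on the surface. At a local optimum, the gradient of $\Psi_\lambda$ is essentially $\mu$ times the gradient of $Z$, for a multiplier $\mu$ that we cannot observe. If $\mu\leq 0$, then $x$ maximizes $\Psi_\lambda$ over the whole convex set $\{Z\geq k\}$. If $\mu>0$ and $F(x)$ is noticeably smaller than $F(o)$, we show that $x$ is far from maximizing $\Psi_\lambda$ over this set. The reason is that the segment from $x$ to $o$ stays inside the set for a constant fraction of its length. So a local optimum of low value is either almost a global maximizer or far from one.

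The algorithm starts with a price so high that $\mu\leq 0$. It then lowers the price in small steps, and each time it resumes the search from the previous point. As long as it finds only local optima of low value, it cannot cross from the first kind to the second. But at price $0$ no point of low value is almost a global maximizer. Hence one of the points on the way has high value.

It remains to deal with the fact that the random set has size $k$ only in expectation. We set aside a small reserve of items, aim at a size slightly below $k$, and fill the missing places from the reserve. We show that for coverage functions this preserves both the value of $F$ and the information that we need about its gradient.

\section{Preliminaries}

A \emph{coverage function} on a set $N$ of $n$ items is given by a finite universe $U$, and by a weight $w_u\geq 0$ and a set $A_u\subseteq N$ for each $u\in U$. Its value is
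\[
f(S)=\sum_{u\in U}w_u\cdot \one[A_u\cap S\neq\emptyset].
\]
It is monotone and subadditive. The algorithm knows only $N$ and $k\leq n$, and may ask for $f(S)$ when $|S|=k$. We count a query or an arithmetic operation as one step. For a nonnegative vector $y$ we write $|y|=\sum_i y_i$.

Let $c=1-\frac 1e$. We will use the following inequalities, which hold for $t\in[0,1]$:
\begin{equation}\label{eq-elementary}
ct\leq 1-e^{-t}\leq t,\qquad te^{-t}\leq 1-e^{-t}.
\end{equation}
Fix $\epsilon\leq \frac 1{10}$ such that $\frac 1\epsilon$ is an integer, and set
\[
\delta=\frac{\epsilon^2}{100},\qquad m=\Big\lfloor \frac{\epsilon k}2\Big\rfloor,\qquad K=k-m,\qquad d=\lceil \sqrt k\ln k\rceil,\qquad \rho=2e^{-d^2/(3k)}.
\]
We say that $k$ is \emph{large} if
\begin{equation}\label{eq-large}
1\leq d\leq \frac m2\qquad\text{and}\qquad \frac{4d+2\sqrt k}{m}+8k\rho+4\sqrt\rho\leq \delta .
\end{equation}
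The first summand is $O(\frac{\ln k}{\epsilon\sqrt k})$, and $\rho$ decreases faster than any power of $k$. So there is an absolute constant $C$ such that every $k\geq C\epsilon^{-7}$ is large.

\begin{definition}\label{def-prepared}
A \emph{prepared instance} consists of a coverage function $f$ with $\OPT\leq 1$, a large $k$, and a set $Q\subseteq N$ of $2m$ items, called the \emph{reserve}. The set $I=N\setminus Q$ is required to satisfy two conditions:
\begin{itemize}
\item $c\cdot |I|\geq K$.
\item There is a set $O\subseteq I$ with $|O|\leq K$ and $f(O)\geq \OPT-2\epsilon$.
\end{itemize}
\end{definition}

It is enough to solve prepared instances, up to an additive error.

\begin{lemma}\label{lemma-reduction}
Let $A$ be an algorithm that on every prepared instance returns, with probability at least $1-\frac 1n$, a set of $k$ items of value at least $c\cdot\OPT-3\epsilon$. Then for every coverage function and every large $k$ we can find, with the same probability, a set of $k$ items of value at least $(c-6\epsilon)\OPT$. This takes $O(\frac{\log n}\epsilon)$ runs of $A$, one query to the output of each run, and $n$ more uniform size queries.
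\end{lemma}
\begin{proof}
Arrange the items on a cycle and query the $n$ intervals of length $k$. Let $V$ be the largest answer. Every $u$ with $A_u\neq\emptyset$ is covered by at least $k$ of the intervals, so $\frac kn\OPT\leq V\leq \OPT$. If $V=0$ then every set is optimal. If $c(n-2m)<K$ then $n\leq k(\epsilon+\frac 1c)$. Hence $\frac kn\geq c-\epsilon$, and we return the best interval.

Otherwise, fix $\frac 1\epsilon$ disjoint sets of $2m$ items each. This is possible since $2m\leq \epsilon n$. Run $A$ on $f/B$ with each of these sets as the reserve, for each $B\in\{V,2V,4V,\ldots,2^{\lceil\log_2 n\rceil}V\}$. Return the best output.

We claim that one of these instances is prepared. Some $B$ satisfies $\OPT\leq B\leq 2\OPT$. Take an optimal solution, and charge the weight of each element that it covers to one of its items that covers this element. One of the $\frac 1\epsilon$ sets, say $Q$, is charged at most $\epsilon\OPT$. Among the optimal items outside $Q$, let $O$ consist of the $K$ with the largest charges, or of all of them if there are fewer. Then $f(O)\geq \frac Kk(1-\epsilon)\OPT\geq (1-2\epsilon)\OPT$, so the instance $(f/B,k,Q)$ is prepared. If $A$ succeeds on it, the value of its output under $f$ is at least $c\cdot\OPT-3\epsilon B\geq (c-6\epsilon)\OPT$.
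\end{proof}

From now on we fix a prepared instance. Notice that $f(S)\leq 1$ whenever $|S|\leq k$. For $0\leq s\leq 2m$, let $Q_s$ be a uniformly random subset of $Q$ of size $s$, and let $\theta_u(s)=\Pr[A_u\cap Q_s=\emptyset]$. For $R\subseteq I$ define
\[
f_s(R)=\E[f(R\cup Q_s)]=\sum_u w_u\big(1-\theta_u(s)\cdot\one[A_u\cap R=\emptyset]\big).
\]
The next claim bounds the effect of taking one more item from the reserve.

\begin{claim}\label{claim-reserve}
Let $\tau(s)=\sum_u w_u(\theta_u(s-1)-\theta_u(s))$. Then $0\leq \tau(s)\leq \frac 2m$ for $m-d<s\leq 2m$. Consequently,
\[
\Delta:=\sum_u w_u\big(\theta_u(m-d)-\theta_u(m+d)\big)\leq \frac{4d}m .
\]
\end{claim}
\begin{proof}
Order $Q$ uniformly at random. Then $\theta_u(s-1)-\theta_u(s)$ is the probability that the first item of $A_u$ is in position $s$. This probability does not increase with $s$, so neither does $\tau(s)$. Also, $\sum_{s=1}^{2m}\tau(s)=f(Q)\leq 1$. Thus $\tau(s)\leq \frac 1s$, and $s>m-d\geq \frac m2$. Finally, $\Delta$ is a sum of $2d$ such terms.
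\end{proof}

\section{The Algorithm}

The algorithm works with points of the polytope
\[
P=\{z\in[0,c]^I : |z|=K\},
\]
which is not empty by Definition \ref{def-prepared}. Given $z\in P$, we always denote by $x$ the vector with $x_i=-\ln(1-z_i)$. Thus $x\in[0,1]^I$, and by (\ref{eq-elementary}),
\begin{equation}\label{eq-mass}
K\leq |x|\leq K/c\leq 2k.
\end{equation}
We write $R\sim z$ for a random subset of $I$ that contains each item $i$ independently with probability $z_i$.

A set $R\subseteq I$ is \emph{completable} if $0\leq k-|R|\leq 2m$. In this case its \emph{completion} is the random set $R\cup Q_{k-|R|}$, which has exactly $k$ items. Let $\hat f(R)=f_{k-|R|}(R)$ if $R$ is completable, and let $\hat f(R)=0$ otherwise. Define
\[
G(z)=\E_{R\sim z}[\hat f(R)],\qquad \Phi_\lambda(z)=G(z)-\lambda|x|.
\]
The function $G$ is multilinear and takes values in $[0,1]$. One uniform size query gives an unbiased estimate of it.

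We say that $z\in P$ is \emph{$\lambda$-stationary} if $\nabla\Phi_\lambda(z)\cdot(z'-z)\leq\delta$ for all $z'\in P$. The algorithm uses a standard local search procedure as a black box. An implementation is given in the appendix.

\begin{lemma}\label{lemma-local}
There is a procedure $LOCAL(z,\lambda)$ that gets $z\in P$ and $\lambda\in[0,\frac 2k]$, makes only uniform size queries, and always stops within $poly(n,\frac 1\epsilon)$ steps. With probability at least $1-\frac\delta{6n}$ it returns a $\lambda$-stationary point $z'$ with $\Phi_\lambda(z')\geq\Phi_\lambda(z)$.
\end{lemma}

\subsubsection*{The Descending Price Algorithm}

\begin{enumerate}
\item Let $z^{(-1)}\in P$ have all coordinates equal to $K/|I|$. Let $\mathcal C$ contain one arbitrary set of $k$ items.
\item For $j=0,1,\ldots,\frac 2\delta$:
\begin{enumerate}
\item Let $\lambda_j=\frac{2-j\delta}k$ and $z^{(j)}=LOCAL(z^{(j-1)},\lambda_j)$.
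\item\label{step-sample} Draw $\lceil\frac{\ln (2n)}\delta\rceil$ independent sets $R\sim z^{(j)}$. For each completable one, add a completion of it to $\mathcal C$.
\end{enumerate}
\item Query all sets in $\mathcal C$ and return the best.
\end{enumerate}

\subsubsection*{Analysis}

We compare $G$ with a concave function that the algorithm never evaluates. For $y\in[0,1]^I$ let $y(A_u)=\sum_{i\in A_u\cap I}y_i$, and define
\[
F(y)=\sum_u w_u\big(1-\theta_u(m+d)\,e^{-y(A_u)}\big),\qquad \Psi_\lambda(y)=F(y)-\lambda|y|.
\]
The function $F$ is nonnegative, nondecreasing and concave. For $z\in P$ we have $F(x)=\E_{R\sim z}[f_{m+d}(R)]$.

Call a set $R\subseteq I$ \emph{typical} if $K-d<|R|<K+d$. In this case $s=k-|R|$ satisfies $m-d<s<m+d$. By the Chernoff bound, for every $z\in P$ the set $R\sim z$ is typical with probability at least $1-\rho$. We first compare the values of $F$ and $G$.

\begin{claim}\label{claim-value}
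For every $z\in P$ we have $|F(x)-G(z)|\leq\delta$.
\end{claim}
\begin{proof}
If $R$ is typical then $0\leq f_{m+d}(R)-\hat f(R)\leq\Delta$. For an arbitrary $R$, subadditivity gives $f(R\cup Q)\leq 2+\frac{|R|}k$, so the same bound holds for $|f_{m+d}(R)-\hat f(R)|$. Since $\E[|R|^2]\leq k^2+k$, we have $\E[(2+\frac{|R|}k)^2]\leq 16$. By the Cauchy--Schwarz inequality, the sets that are not typical contribute at most $4\sqrt\rho$ to the expected difference. Hence $|F(x)-G(z)|\leq\Delta+4\sqrt\rho$, which is at most $\delta$ by Claim \ref{claim-reserve} and (\ref{eq-large}).
\end{proof}

Next we compare the gradients. Let $Y=\{y\in[0,1]^I:|y|\leq 3k\}$. The following lemma says that the gradient of $G$ gives a linear upper bound on $F$, once all of its coordinates are shifted by the same unknown number. This number is the expected marginal value of the last item taken from the reserve.

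\begin{lemma}\label{lemma-gradient}
For every $z\in P$ there is a number $b$ such that for all $y\in Y$,
\[
F(y)\leq F(x)+\sum_{i\in I}(1-z_i)\big(\partial_iG(z)+b\big)(y_i-x_i)+\delta .
\]
\end{lemma}
\begin{proof}
All expectations in this proof are over $R\sim z$. Since $G$ is multilinear,
\[
(1-z_i)\,\partial_iG(z)=\E\big[\one[i\notin R]\cdot(\hat f(R\cup\{i\})-\hat f(R))\big].
\]
For a typical $R$, let $s=k-|R|$ and define
\[
\alpha_i(R)=\sum_{u:\,i\in A_u}w_u\,\theta_u(s-1)\,\one[A_u\cap R=\emptyset],\qquad \beta(R)=f_s(R)-f_{s-1}(R).
\]
If $R$ is not typical, let $\alpha_i(R)=\beta(R)=0$. Notice that $\alpha_i(R)=0$ when $i\in R$. For typical $R$ we have $0\leq\beta(R)\leq\tau(s)$, so $0\leq\beta\leq\frac 2m$ by Claim \ref{claim-reserve}. If $R$ is typical and $i\notin R$, then
\[
\hat f(R\cup\{i\})-\hat f(R)=f_{s-1}(R\cup\{i\})-f_s(R)=\alpha_i(R)-\beta(R).
\]
For any other $R$ the left hand side is in $[-1,1]$.

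Let $a_i=\E[\alpha_i]$, $b=\E[\beta]$ and $\gamma_i=\E[(\one[i\in R]-z_i)\beta]$. Then $\E[\one[i\notin R]\beta]=(1-z_i)b-\gamma_i$, and therefore
\begin{equation}\label{eq-gradient}
(1-z_i)(\partial_iG(z)+b)=a_i+\gamma_i+e_i,\qquad\text{where } |e_i|\leq\rho .
\end{equation}

We first bound the $\gamma_i$'s. If $z_i=0$ then $\gamma_i=0$. The variables $\frac{\one[i\in R]-z_i}{\sqrt{z_i(1-z_i)}}$ with $z_i>0$ are orthonormal. By the inequalities of Cauchy--Schwarz and Bessel,
\[
\sum_i|\gamma_i|\leq\Big(\sum_i z_i(1-z_i)\Big)^{1/2}\cdot\E[\beta^2]^{1/2}\leq\frac{2\sqrt k}m .
\]

We now compare $a_i$ with
\[
\partial_iF(x)=\sum_{u:\,i\in A_u}w_u\theta_u(m+d)e^{-x(A_u)}=\E\Big[\sum_{u:\,i\in A_u}w_u\theta_u(m+d)\one[A_u\cap R=\emptyset]\Big].
\]
The sum inside the expectation is at most $f(\{i\})\leq 1$, and it is at most $\alpha_i(R)$ when $R$ is typical. Hence $\partial_iF(x)-a_i\leq\rho$. In the other direction, $\theta_u(s-1)\leq\theta_u(m-d)$ for typical $R$, so
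\[
a_i-\partial_iF(x)\leq\sum_{u:\,i\in A_u}w_u\big(\theta_u(m-d)-\theta_u(m+d)\big)e^{-x(A_u)}.
\]
Multiply by $x_i$ and sum over $i$. Since $x(A_u)e^{-x(A_u)}\leq 1$, we get $\sum_i x_i(a_i-\partial_iF(x))\leq\Delta$.

For $y\in Y$ we have $|y_i-x_i|\leq 1$ and $\sum_i|y_i-x_i|\leq 5k$. Therefore
\begin{align*}
&\sum_i\big(\partial_iF(x)-a_i-\gamma_i-e_i\big)(y_i-x_i)\\
&\qquad=\sum_i y_i(\partial_iF(x)-a_i)+\sum_i x_i(a_i-\partial_iF(x))-\sum_i(\gamma_i+e_i)(y_i-x_i)\\
&\qquad\leq 3k\rho+\Delta+\frac{2\sqrt k}m+5k\rho\leq\delta .
\end{align*}
By concavity, $F(y)\leq F(x)+\sum_i\partial_iF(x)(y_i-x_i)$. Together with (\ref{eq-gradient}), this proves the lemma.
\end{proof}

Let $Z(y)=\sum_i(1-e^{-y_i})$ and $D=\{y\in Y:Z(y)\geq K\}$. For $z\in P$ we have $Z(x)=K$, so $x\in D$. We measure how far $x$ is from maximizing $\Psi_\lambda$ over $D$ by
\[
\gap(z,\lambda)=\max_{y\in D}\Psi_\lambda(y)-\Psi_\lambda(x).
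\]
Let $o$ be the indicator vector of the set $O$ from Definition \ref{def-prepared}. Every element $u$ that $O$ covers contributes at least $c\cdot w_u$ to $F(o)$, so
\begin{equation}\label{eq-o}
F(o)\geq c\cdot f(O)\geq c\cdot(\OPT-2\epsilon).
\end{equation}
Call $z\in P$ \emph{bad} if $F(x)\leq F(o)-\epsilon$. The main step of the analysis shows that the gap of a bad stationary point cannot take intermediate values.

\begin{lemma}\label{lemma-dichotomy}
Let $\lambda\in[0,\frac 2k]$ and let $z$ be $\lambda$-stationary.
\begin{enumerate}
\item If $\lambda=\frac 2k$, then $\gap(z,\lambda)\leq 3\delta$.
\item If $z$ is bad, then either $\gap(z,\lambda)\leq 3\delta$ or $\gap(z,\lambda)\geq\frac{\epsilon^2}6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L(y)=\nabla Z(x)\cdot(y-x)=\sum_i(1-z_i)(y_i-x_i)$. We first show that there is a number $\mu$ such that
\begin{equation}\label{eq-key}
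\Psi_\lambda(y)\leq\Psi_\lambda(x)+\mu L(y)+3\delta\qquad\text{for all }y\in Y.
\end{equation}
The linear function $z'\mapsto\nabla\Phi_\lambda(z)\cdot(z'-z)$ is at most $\delta$ on $P$. By linear programming duality, the constraint $|z'|=K$ has a multiplier $\nu$ such that
\[
\sum_i(\partial_i\Phi_\lambda(z)-\nu)(z'_i-z_i)\leq\delta\qquad\text{for all }z'\in[0,c]^I.
\]
Given $y\in Y$, let $z'_i=z_i+c(1-z_i)(y_i-x_i)$. This point is in $[0,c]^I$, because by (\ref{eq-elementary}),
\[
c(1-z_i)x_i\leq z_i\qquad\text{and}\qquad c(1-z_i)(1-x_i)\leq e^{-x_i}\big(1-e^{-(1-x_i)}\big)=c-z_i .
\]
We conclude that $\sum_i(1-z_i)\partial_i\Phi_\lambda(z)(y_i-x_i)\leq\nu L(y)+\frac\delta c$. Notice that $(1-z_i)\partial_i\Phi_\lambda(z)=(1-z_i)\partial_iG(z)-\lambda$. So by Lemma \ref{lemma-gradient},
\[
\Psi_\lambda(y)-\Psi_\lambda(x)\leq\sum_i(1-z_i)\big(\partial_i\Phi_\lambda(z)+b\big)(y_i-x_i)+\delta\leq(\nu+b)L(y)+3\delta .
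\]
This is (\ref{eq-key}) with $\mu=\nu+b$.

Suppose that $\mu\leq 0$. Since $Z$ is concave, every $y\in D$ satisfies $L(y)\geq Z(y)-Z(x)\geq 0$. Thus (\ref{eq-key}) gives $\gap(z,\lambda)\leq 3\delta$, and both parts of the lemma hold.

Suppose from now on that $\mu>0$, and apply (\ref{eq-key}) with $y=0$. We have $\Psi_\lambda(0)\geq 0$. By Claim \ref{claim-value} and (\ref{eq-mass}), $\Psi_\lambda(x)\leq 1+\delta-\lambda K$. Since $1-z_i\geq\frac 1e$, we also have $L(0)\leq-\frac Ke$. Using $K\geq 0.95k$ we get
\[
\lambda+\frac\mu e\leq\frac{1+4\delta}K\leq\frac{1.1}k .
\]
In particular $\lambda<\frac 2k$, which completes the proof of the first part. We also get that $\mu\leq\frac 3k$.

Finally, assume that $z$ is bad. Since $|o|\leq K\leq|x|$ and $\lambda\geq 0$, we have $\Psi_\lambda(o)\geq\Psi_\lambda(x)+\epsilon$. Applying (\ref{eq-key}) with $y=o$ gives
\[
L(o)\geq\frac{\epsilon-3\delta}\mu\geq\frac{\epsilon k}4 .
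\]
Let $t=\frac\epsilon 6$ and $y=x+t(o-x)$. Then $y\in Y$. The second derivative of $r\mapsto 1-e^{-r}$ is at least $-1$ for $r\geq 0$, and $\sum_i(o_i-x_i)^2\leq|o|+|x|\leq 3k$. Hence
\[
Z(y)\geq K+tL(o)-\frac{3kt^2}2\geq K+tk\Big(\frac\epsilon 4-\frac{3t}2\Big)=K,
\]
so $y\in D$. By concavity, $\Psi_\lambda(y)\geq\Psi_\lambda(x)+t\epsilon$. Thus $\gap(z,\lambda)\geq\frac{\epsilon^2}6$.
\end{proof}

We can now bound the value of the output.

\begin{lemma}\label{lemma-main}
On a prepared instance, with probability at least $1-\frac 1n$ the collection $\mathcal C$ contains a set of value at least $c\cdot\OPT-3\epsilon$.
\end{lemma}
\begin{proof}
With probability at least $1-\frac 1{2n}$ all $\frac 2\delta+1$ calls to $LOCAL$ succeed. Assume that they do. We claim that some $z^{(j)}$ is not bad.

Suppose that all of them are bad. We show by induction that $\gap(z^{(j)},\lambda_j)\leq 3\delta$ for all $j\geq 0$. For $j=0$ this is the first part of Lemma \ref{lemma-dichotomy}. Assume that it holds for $j$. Lowering the price by $\frac\delta k$ increases $\Psi_\lambda(y)$ by an amount in $[0,3\delta]$ for every $y\in Y$, so $\gap(z^{(j)},\lambda_{j+1})\leq 6\delta$. The call to $LOCAL$ does not decrease $\Phi_{\lambda_{j+1}}$, and by Claim \ref{claim-value} we have $|\Phi_\lambda(z)-\Psi_\lambda(x)|\leq\delta$ on $P$. Therefore
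\[
\gap(z^{(j+1)},\lambda_{j+1})\leq 8\delta<\frac{\epsilon^2}6 .
\]
By the second part of Lemma \ref{lemma-dichotomy}, this gap is at most $3\delta$. This completes the induction.

Now let $z$ be the last point, whose price is $0$, and let $y_i=\max\{x_i,o_i\}$. Then $|y|\leq 3k$ and $Z(y)\geq K$, so $y\in D$. Since $z$ is bad, $F(y)\geq F(o)\geq F(x)+\epsilon$. Thus $\gap(z,0)\geq\epsilon>3\delta$, a contradiction.

Let $z^{(j)}$ be the first point that is not bad. By Claim \ref{claim-value} and (\ref{eq-o}),
\[
G(z^{(j)})-\delta\geq c\cdot(\OPT-2\epsilon)-\epsilon-2\delta\geq c\cdot\OPT-3\epsilon .
\]
If the left hand side is not positive, then every set of $k$ items is good enough. Otherwise, consider one sample of Step \ref{step-sample}, and count its value as $0$ if it is not completable. This value is in $[0,1]$ and has expectation $G(z^{(j)})$, so it is at least $G(z^{(j)})-\delta$ with probability at least $\delta$. The probability that no sample reaches this value is at most $(1-\delta)^{\ln(2n)/\delta}\leq\frac 1{2n}$.
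\end{proof}

\subsubsection*{Applications}

We first derive the main theorem.

\medskip
\begin{proof}(of Theorem \ref{thm-main})
If $k$ is not large then $k<C\epsilon^{-7}$, and we query all sets of $k$ items. Otherwise, we combine Lemmas \ref{lemma-reduction} and \ref{lemma-main}. Every run of the algorithm takes $poly(n,\frac 1\epsilon)$ time, whether or not its instance is prepared. We obtain a ratio of $c-6\epsilon$, and the theorem follows by starting from a smaller $\epsilon$.
\end{proof}

In the example of the firm it is natural to observe one client at a time. Assume that $\sum_u w_u\leq 1$. A \emph{noisy uniform size query} gets a set $S$ of $k$ items and returns an independent random bit with expectation $f(S)$.

\begin{corollary}\label{cor-noisy}
For every constant $\epsilon>0$ there is a polynomial time algorithm that makes only noisy uniform size queries to a coverage function, and with probability at least $1-\frac 2n$ returns a set of $k$ items of value at least $(1-\frac 1e)\OPT-\epsilon$.
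\end{corollary}
\begin{proof}
We build a polynomial size list of candidates that, with probability at least $1-\frac 1n$, contains a set of value at least $c\cdot\OPT-3\epsilon$. If $k$ is not large, the list consists of all sets of $k$ items. If $c(n-2m)<K$, it consists of the $n$ intervals from the proof of Lemma \ref{lemma-reduction}. Otherwise, we run the first two steps of the algorithm with each of the $\frac 1\epsilon$ reserves from that proof, and take the union of the collections $\mathcal C$. Since $\OPT\leq 1$, one of these instances is prepared without any scaling.

The first two steps use queries only inside $LOCAL$. Its implementation needs only that the answers are independent, unbiased and in $[0,1]$, so Lemma \ref{lemma-main} applies. Finally, we estimate the value of every candidate to within $\epsilon$ by repeated queries, with a total failure probability of at most $\frac 1n$, and return the one with the best estimate. Its value is at least $c\cdot\OPT-5\epsilon$, and again we start from a smaller $\epsilon$.
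\end{proof}

\appendix

\section{Implementing the Local Search}

We use the method of Frank and Wolfe \cite{FW56} with sampled gradients.

\medskip
\begin{proof}(of Lemma \ref{lemma-local})
Repeat the following at most $\frac{360k^2}{\delta^2}+1$ times, and return the current point if this limit is reached.
\begin{enumerate}
\item Compute a vector $g$ with $|g_i-\partial_i\Phi_\lambda(z)|\leq\frac\delta{8k}$ for all $i\in I$.
\item Find $v\in P$ that maximizes $g\cdot v$, by filling the coordinates in decreasing order of $g_i$.
\item If $g\cdot(v-z)\leq\frac{3\delta}4$, return $z$. Otherwise replace $z$ by $z+t(v-z)$, where $t=\frac\delta{18k^2}$.
\end{enumerate}

For the first step, recall that
\[
\partial_i\Phi_\lambda(z)=\E_{R\sim z}\big[\hat f(R\cup\{i\})-\hat f(R\setminus\{i\})\big]-\frac\lambda{1-z_i}.
\]
At most two uniform size queries give an unbiased estimate of the expectation, and this estimate is in $[-1,1]$. By Hoeffding's inequality and the union bound, averaging $O(\frac{k^2}{\delta^2}\log\frac n\delta)$ estimates per coordinate gives the required accuracy in all iterations with probability at least $1-\frac\delta{6n}$. Assume that this happens.

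Any two points of $P$ are at $\ell_1$ distance at most $2k$. So for every $z'\in P$, the numbers $g\cdot(z'-z)$ and $\nabla\Phi_\lambda(z)\cdot(z'-z)$ differ by at most $\frac\delta 4$. In particular, a point that is returned in the third step is $\lambda$-stationary. If the procedure moves instead, then $\nabla\Phi_\lambda(z)\cdot(v-z)\geq\frac\delta 2$.

We now bound the second derivative of $r\mapsto\Phi_\lambda(z+r(v-z))$ for $r\in[0,1]$. Since $G$ is multilinear with values in $[0,1]$, its second partial derivatives are at most $2$ in absolute value. So $G$ contributes at most $2(2k)^2=8k^2$ in absolute value. On $P$ every coordinate is at most $1-\frac 1e$, so the price term contributes at most $\lambda e^2\sum_i(v_i-z_i)^2\leq 4e^2\leq k^2$. Hence every move increases $\Phi_\lambda$ by at least
\[
\frac{t\delta}2-\frac{9k^2t^2}2=\frac{\delta^2}{72k^2}.
\]
By (\ref{eq-mass}), the values of $\Phi_\lambda$ on $P$ are in $[-4,1]$. Thus there are at most $\frac{360k^2}{\delta^2}$ moves, and the procedure returns in the third step.
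\end{proof}

\end{document}
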